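# Sharp exponential convergence in the homogenization of fully nonlinear parabolic equations with oscillatory initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Lee obtained expansions of every algebraic order for concave fully nonlinear parabolic equations with oscillating coefficients and initial data. We show that, under their hypotheses, the optimally truncated expansion has error $O(e^{-c/\varepsilon})$ in $C^{2,\alpha}$ up to the initial time, and that this rate is sharp. We also find the sharp rate in every Denjoy–Carleman class of data. Finally, we replace concavity by a necessary and sufficient condition. It holds for all operators in dimensions one and two, and it can fail in high dimensions.

## 1. Introduction

We study
$$
u^\varepsilon_t=\varepsilon^{-2}F\Big(\varepsilon^2D^2u^\varepsilon,x,t,\frac x\varepsilon,\frac t{\varepsilon^2}\Big)\ \text{ in }\mathbb R^n\times(0,T),\qquad u^\varepsilon(x,0)=g\Big(x,\frac x\varepsilon\Big).\tag{1}
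$$
Here $F(P,x,t,y,s)$ and $g(x,y)$ are 1-periodic in the fast variables $y,s$.

### Known results

Qualitative homogenization is due to Alvarez–Bardi [AB] and Marchi [Ma]. The best quantitative result for (1) that I know is that of Kim and Lee [KL, Theorem 1.1]. For smooth data and **concave** $F$, they construct initial layer and interior correctors that approximate $u^\varepsilon$ in $L^\infty$ with error $C_m\varepsilon^{m-1}$, for every $m\ge2$. The growth of $C_m$ is not controlled, and their decay rate for the layer correctors decreases with the order.

Kamotski, Matthies and Smyshlyaev [KMS] obtained sharp exponential errors by optimal truncation for **linear elliptic divergence-form** equations with Gevrey data, in settings without boundary layers. Related averaging results are surveyed in [Mt]. For recent rates for nonconvex elliptic equations under a Cordes condition, with non-oscillating data, see [ST].

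### Setting

Write $z=(x,t)\in Z=\mathbb R^n\times[0,T]$ and $\Omega=\mathbb T^n\times[0,\infty)$. For $\gamma=(\mu,b)\in\mathbb N^n\times\mathbb N$, put $\partial^\gamma=D_x^\mu\partial_t^b$ and $|\gamma|=|\mu|+2b$. All Hölder norms are parabolic and include the supremum norm.

A *weight* is a positive sequence $M_k=k!\,m_k$ with $m_0=m_1=1$ and $m_k^2\le m_{k-1}m_{k+1}$. We assume:

**(H1)** $F(0,\cdot)=0$ and $\lambda I\le D_PF\le\Lambda I$, where $\lambda>0$.

**(H2)** For some weight $M$, some $K\ge1$ and some $\alpha\in(0,1)$,
$$
\|D_P^l\partial^\gamma F(P,z,\cdot)\|_{C^\alpha(\mathbb T^{n+1})}\le K^{l+|\gamma|}M_{l+|\gamma|}\quad(l\ge1),\qquad
\|D_x^\mu g(x,\cdot)\|_{C^{2,\alpha}(\mathbb T^n)}\le K^{1+|\mu|}M_{|\mu|}.
$$

The hypotheses of [KL] bound all these derivatives by one constant, so they imply (H1) and (H2) with $M_k=k!$. If the bounds depend arbitrarily on the order of differentiation, (H2) still holds for a sufficiently fast growing weight. Thus (H2) only records how smooth the data are.

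In place of concavity we use the following condition.

**(R)** For some $\alpha\in(0,1)$ and every $x$, the problem
$$
v_s=F(D_y^2v,x,0,y,s)\ \text{ in }\Omega,\qquad v(y,0)=g(x,y)\tag{2}
$$
has a solution in $C^{2,\alpha}(\Omega)$, with norm bounded independently of $x$.

By decreasing $\alpha$, we use the same exponent in (H2) and (R). For a profile $U(z,y,s)$, write $U^\varepsilon(x,t)=U(x,t,x/\varepsilon,t/\varepsilon^2)$. Put
$$
Q_\varepsilon=\mathbb R^n\times[0,T/\varepsilon^2],\qquad \|u\|_\varepsilon=\|u(\varepsilon\,\cdot,\varepsilon^2\,\cdot)\|_{C^{2,\alpha}(Q_\varepsilon)}.
$$

### New results

**Theorem A.** *Assume (H1), (H2) and (R). There are profiles $U_k=W_k+V_k$, constants $C,\varepsilon_0>0$, a rate $\beta=\beta(n,\lambda,\Lambda)>0$ and an absolute integer $r$ such that, for all $k,\gamma,z$,*
$$
\|\partial^\gamma W_k(z)\|_{C^{2,\alpha}(\mathbb T^{n+1})}+\|e^{\beta s}\partial^\gamma V_k(z)\|_{C^{2,\alpha}(\Omega)}\le C^{1+k+|\gamma|}M_{k+|\gamma|+r}.\tag{3}
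$$
*For $\varepsilon\le\varepsilon_0$, problem (1) has a unique bounded viscosity solution. It is classical, and for every $N\ge0$,*
$$
\Big\|u^\varepsilon-\sum_{k=0}^N\varepsilon^kU_k^\varepsilon\Big\|_\varepsilon\le(C\varepsilon)^{N+1}M_{N+r},\tag{4}
$$
$$
\Big|u^\varepsilon-\sum_{k=0}^N\varepsilon^kW_k^\varepsilon\Big|(x,t)\le(C\varepsilon)^{N+1}M_{N+r}+Ce^{-\beta t/\varepsilon^2}.\tag{5}
$$
*The constants $C,\varepsilon_0$ depend only on $n,\lambda,\Lambda,\alpha,K,T,M$ and the bound in (R).*

For $\varepsilon_0<\varepsilon\le1$, the $L^\infty$ versions of (4) and (5) follow from (3) and $|u^\varepsilon|\le\sup|g|$, after enlarging $C$.

**Theorem B.** *Assume (H1) and (H2).*

1. *Condition (R) holds in each of these cases: $F$ is concave or convex; $n\le2$; or $\sup_x\operatorname{osc}_yg$ is sufficiently small.*
2. *Condition (R) is necessary. If $\sup|u^\varepsilon-U_0^\varepsilon|\to0$ for a continuous $U_0$ with $\sup_z\|U_0(z)\|_{C^{2,\alpha}(\Omega)}<\infty$, then (R) holds.*
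3. *For every $n\ge14$, there are data satisfying (H1) and (H2), for some weight, for which (R) fails. For these data, no continuous $U_0$ with $\sup|u^\varepsilon-U_0^\varepsilon|\to0$ is $C^2$ in $x$ or $C^2$ in $y$.*

**Corollary C.** *In Theorem A let $M_k=(k!)^\sigma$ with $\sigma\ge1$. Then, for a suitable $N\asymp\varepsilon^{-1/\sigma}$,*
$$
\Big\|u^\varepsilon-\sum_{k=0}^N\varepsilon^kU_k^\varepsilon\Big\|_{C^{2,\alpha}(Z)}\le C\exp(-c\,\varepsilon^{-1/\sigma}).
$$
*In particular, under exactly the hypotheses of [KL, Theorem 1.1], the error is at most $Ce^{-c/\varepsilon}$.*

For a general weight put $\omega_M(\varepsilon)=\inf_kM_k\varepsilon^k$. Minimizing (4) over $N$ gives the error $(C\varepsilon)^{1-r}\omega_M(C\varepsilon)$ for small $\varepsilon$. The next theorem gives matching lower bounds for the interior approximation, up to the constant and a fixed power of $\varepsilon$.

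**Theorem D.** *Let $n=1$ and $\varepsilon=2\pi/j$, where $j\ge1$ is an integer.*

1. *The data $F=(\frac54-\cos x)P$ and $g=\cos2\pi y$ satisfy the hypotheses of [KL]. For every $N$ and $t$, the supremum over $x$ of the left side of (5) is at least $2^{-2\pi/\varepsilon}$. For large $N$, the best constant multiplying $\varepsilon^{N+1}$ in (4) is at least $(N/4\pi)^{N+1}$.*
2. *For every weight $M$, there is a $g$ satisfying (H2) such that, with $F=P$, the same supremum is at least $\frac12j^{-2}\omega_M(1/j)$ for every $N$ and $t$.*

I do not decide whether (R) is automatic for $3\le n\le13$.

**Method.** The alternating corrections of [KL] are replaced by one recursion in the algebra of periodic plus exponentially decaying functions. We estimate it in a norm where one power of $\varepsilon$ counts as one slow derivative. The decay argument comes from [KL], and the strategy of optimal truncation from [KMS]. The norm is a variant of classical majorant norms; compare [BK].

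We use the standard linear parabolic Schauder theory, the Krylov–Safonov estimates [Li, W], and the basic theory of viscosity solutions [CIL].

## 2. A majorant calculus

Log-convexity shows that $m_k$ is nondecreasing and that $m_pm_q\le m_{p+q-1}$ for $p,q\ge1$. Hence
$$
m_{l+j}\,m_{k_1}\cdots m_{k_l}\le m_{j+k_1+\dots+k_l}\qquad(j\ge0,\ k_i\ge1).\tag{6}
$$

Let $\mathcal X,\mathcal X'$ be Banach spaces. Call a smooth map $G:Z\times\mathcal X\to\mathcal X'$ *$M$-smooth* if there is an $r$ such that, on $Z$ times each bounded subset of $\mathcal X$,
$$
\|\partial^\gamma D^lG\|\le C^{1+l+|\gamma|}M_{l+|\gamma|+r}\quad\text{for all }l,\gamma.
$$
This includes maps depending only on $z$. Derivatives and products of $M$-smooth maps are $M$-smooth.

The sequence $M'_k=k!\,m_{k+r}m_r^{k-1}m_{r+1}^{-k}$ is a weight, and it is comparable to $M_{k+r}$ up to factors $C^{k+1}$. It therefore suffices to prove Theorem A with $M'$ in place of $M$. We call this replacement *shifting $M$*. After a shift, finitely many given $M$-smooth maps satisfy their bounds with $r=0$. We make a fixed number of shifts, each of absolute size. This is the source of $r$ in Theorem A.

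In Sections 2 and 4, $\varepsilon$ is an indeterminate. Fix $\eta,\rho\in(0,1]$. For $\nu=(k,\gamma)$ with $\gamma=(\mu,b)$, put $|\nu|=k+|\gamma|$. For a formal series $f=\sum f_\nu\varepsilon^k\zeta^\gamma$ with Banach space coefficients, define
$$
\|f\|_*=\sum_\nu\pi_\nu\|f_\nu\|,\qquad \pi_\nu=\frac{\eta^k\rho^{|\mu|+3b}\,\gamma!}{M_{|\nu|}}.
$$

**Lemma 1.** *The norm $\|\cdot\|_*$ is submultiplicative. If $f$ has no constant term and $G$ is an $l$-linear map of norm at most $C_0^{1+l+|\gamma|}M_{l+|\gamma|}$, then*
$$
\Big\|\frac{\zeta^\gamma}{\gamma!\,l!}G[f,\dots,f]\Big\|_*\le C_0(2C_0\rho)^{|\gamma|}(2C_0\|f\|_*)^l.\tag{7}
$$

*Proof.* Vandermonde's identity gives $\binom{\gamma+\gamma'}{\gamma}\le\binom{|\nu|+|\nu'|}{|\nu|}$. So $\nu\mapsto\gamma!/|\nu|!$ is submultiplicative, and hence so is $\pi_\nu$. For nonzero $\nu_1,\dots,\nu_l$, (6) gives the stronger bound
$$
\pi_{(0,\gamma)+\nu_1+\dots+\nu_l}\le\frac{\rho^{|\gamma|}\gamma!}{|\gamma|!\,m_{l+|\gamma|}}\prod_i\pi_{\nu_i}.
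$$
Sum over the $\nu_i$ and use $(l+|\gamma|)!\le2^{l+|\gamma|}\,l!\,|\gamma|!$. ∎

The next lemma is a version of classical facts about Denjoy–Carleman classes; compare [Ko].

**Lemma 2.** *Let $G$ be $M$-smooth.*

(a) *If $f:Z\to\mathcal X$ is $M$-smooth, then so is $G(z,f(z))$.*

(b) *Suppose $f$ is bounded and continuous, $G(z,f(z))=0$, and $DG(z,f(z))$ has a uniformly bounded inverse. Then $f$ is $M$-smooth.*

*Proof.* In (b), $f$ is smooth by the ordinary implicit function theorem. In both cases shift $M$, fix $z$, and set $\phi=\sum_{\gamma\ne0}\partial^\gamma f(z)\zeta^\gamma/\gamma!$. The Taylor series of $G(\cdot,f)$ at $z$ is
$$
\sum_{\gamma,l}\frac{\zeta^\gamma}{\gamma!\,l!}\,\partial^\gamma D^lG(z,f(z))[\phi,\dots,\phi].\tag{8}
$$

(a) For small $\rho$ we have $\|\phi\|_*\le C\rho$. By (7), the norm of (8) is bounded uniformly in $z$. This gives the required derivative bounds.

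(b) The series (8) vanishes. Solve for its term $DG\,\phi$. In degrees $|\nu|\le N$, the other terms involve only the coefficients of $\phi$ of degree at most $N-1$. Let $a_N$ be the norm of the part of $\phi$ of degree at most $N$. Then $a_0=0$, and (7) gives
$$a_N\le C(\rho+a_{N-1}^2)$$
as long as $\rho$ and $a_{N-1}$ are small. For small $\rho$, induction yields $a_N\le2C\rho$ for all $N$ and $z$. ∎

Now let $f=\sum\varepsilon^kf_k(z)$, where each $f_k:Z\to\mathcal X$ has bounded derivatives of all orders. Regard $\hat f=\sum\varepsilon^k\zeta^\gamma\partial^\gamma f_k/\gamma!$ as a series with coefficients in $C^\alpha(Z;\mathcal X)$, and put
$$
[\![f]\!]=\|\hat f\|_*=\sum_{k,\gamma}\frac{\eta^k\rho^{|\mu|+3b}}{M_{k+|\gamma|}}\|\partial^\gamma f_k\|_{C^\alpha(Z;\mathcal X)}.
$$
This norm is submultiplicative by Leibniz's rule. Reindexing gives
$$
[\![\varepsilon f]\!]\le\eta[\![f]\!],\qquad[\![\varepsilon\partial_{x_i}f]\!]\le\eta\rho^{-1}[\![f]\!],\qquad[\![\varepsilon^2\partial_tf]\!]\le\eta^2\rho^{-3}[\![f]\!].\tag{9}
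$$

If $H_0(z)$ and $G$ are $M$-smooth, then after a shift there are $\rho_0,C$ such that
$$
\|\hat H_0-H_0\|_*\le C\rho,\qquad[\![G(z,H_0+\varepsilon Y)]\!]\le C\qquad\text{if }\rho\le\rho_0,\ \ \eta[\![Y]\!]\le\rho_0.\tag{10}
$$
Here $G(z,H_0+\varepsilon Y)$ denotes the formal Taylor expansion at $H_0(z)$.

To verify (10), bound $C^\alpha(Z)$ norms using one further derivative. This gives the first estimate. It also shows that $\partial^\gamma D^lG(z,H_0(z))$, acting on $C^\alpha(Z;\mathcal X)$, satisfies the hypothesis of Lemma 1. The second estimate follows by summing (7) over $\gamma,l$, with $f=\hat H_0-H_0+\varepsilon\hat Y$.

## 3. Cell problems

For $i=0,2$ define
$$
\mathcal P^i=C^{i,\alpha}(\mathbb T^{n+1}),\qquad\mathcal D^i=e^{-\beta s}C^{i,\alpha}(\Omega),\qquad\mathcal B^i=\mathcal P^i\oplus\mathcal D^i.
$$
Write $f=f^\#+f^\flat$ for the decomposition into periodic and decaying parts. The space $\mathcal B^0$ is a Banach algebra, and $\mathcal D^0$ is an ideal in it. Let $\mathcal B^2_0=\{h\in\mathcal B^2:h|_{s=0}=0\}$. We use the same notation for matrix-valued functions.

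To choose $\beta$, let $a\in C^\alpha(\Omega)$ satisfy $\lambda I\le a\le\Lambda I$. Let $E(s,s')$ be the evolution operator of $\partial_s-a:D_y^2$. By the Krylov–Safonov Harnack inequality, the oscillation on $\mathbb T^n$ contracts by a fixed factor in unit time. So there is $\beta=\beta(n,\lambda,\Lambda)>0$ with
$$
\operatorname{osc}E(s,s')\phi\le Ce^{-2\beta(s-s')}\operatorname{osc}\phi.\tag{11}
$$

**Lemma 3.** (a) *The solution of $h_s-a:D_y^2h=f$, $h(\cdot,0)=\phi$, satisfies*
$$\|h\|_{\mathbb R\oplus\mathcal D^2}\le C(\|f\|_{\mathcal D^0}+\|\phi\|_{C^{2,\alpha}}).$$
*If $f=0$, then also $\|e^{2\beta s}D_y^2h\|_{C^\alpha}\le C\|\phi\|_{C^{2,\alpha}}$. The constants are uniform for $a$ bounded in $C^\alpha(\Omega)$.*

(b) *If $a\in\mathcal B^0$, then*
$$
L_a:\mathcal B_0^2\times\mathbb R\to\mathcal B^0,\qquad L_a(h,\kappa)=h_s-a:D_y^2h+\kappa
$$
*is an isomorphism. Its inverse is uniformly bounded for $a$ bounded in $\mathcal B^0$. If $L_a(h,\kappa)=f$, then $\min f^\#\le\kappa\le\max f^\#$.*

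*Proof.* (a) By (11) and the maximum principle, $E(s,s')f(s')$ converges to a constant $p(s')$ as $s\to\infty$. Moreover,
$$
|p(s')|\le e^{-\beta s'}\|f\|_{\mathcal D^0},\qquad|E(s,s')f(s')-p(s')|\le Ce^{-2\beta(s-s')}e^{-\beta s'}\|f\|_{\mathcal D^0}.
$$
Duhamel's formula shows that $h$ converges to a constant at rate $e^{-\beta s}$. The rate is $e^{-2\beta s}$ if $f=0$. Now apply Schauder estimates on unit time intervals.

(b) Consider the time-one map of $p_s-a^\#:D_y^2p=f^\#$ on $C(\mathbb T^n)/\mathbb R$. By (11), a power of this affine map is a contraction. Its fixed point gives a solution with $\tilde p(\cdot,s+1)=\tilde p(\cdot,s)+\kappa$. Then $p=\tilde p-\kappa s$ is periodic and solves
$$p_s-a^\#:D_y^2p+\kappa=f^\#.$$
The maximum principle gives the bounds on $\kappa$. With the normalization $p(0,0)=0$, the contraction and Schauder estimates give $\|p\|_{\mathcal P^2}\le C\|f^\#\|_{\mathcal P^0}$.

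To obtain $h$, add to $p$ the solution from (a) with source $f^\flat+a^\flat:D_y^2p$ and datum $-p(\cdot,0)$. Finally, $L_a(h,\kappa)=0$ forces $h=-\kappa s$, which is bounded only if $\kappa=0$. ∎

Suppose $G(P,y,s)$ satisfies (H1), and $D_P^lG(P,\cdot)$ is bounded in $C^\alpha$ uniformly in $P$ for $l=1,2,3$. If $H,X,X'$ are bounded in $C^\alpha$, the mean value formula gives
$$
\|G(H+X)-G(H+X')-D_PG(H):(X-X')\|\le C(\|X\|+\|X'\|)\|X-X'\|.\tag{12}
$$
This holds both in the $C^\alpha$ norm and in the $\mathcal D^0$ norm.

**Lemma 4.** *For such $G$ and each $R$, there are $\delta,C>0$ with the following property. Suppose $\|v'\|_{\mathbb R\oplus\mathcal D^2}\le R$ and*
$$
d:=\|v'_s-G(D_y^2v')\|_{\mathcal D^0}+\|v'(\cdot,0)-\phi\|_{C^{2,\alpha}}\le\delta.
$$
*Then $v_s=G(D_y^2v)$, $v(\cdot,0)=\phi$, has a unique classical solution, and $\|v-v'\|_{\mathbb R\oplus\mathcal D^2}\le Cd$.*

*Proof.* Linearize at $v'$ and invert the linear part by Lemma 3(a). By (12), the resulting equation for $v-v'$ is a contraction on a ball of radius $Cd$. Uniqueness follows from the maximum principle. ∎

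**Lemma 5.** *The map $(z,H)\mapsto F(H(\cdot),z,\cdot)$ is $M$-smooth from $Z\times\mathcal B^0$ to $\mathcal B^0$.*

*Proof.* For any $G(P,y,s)$ periodic in $(y,s)$,
$$
G(H)=G(H^\#)+\Big(\int_0^1D_PG(H^\#+\tau H^\flat)\,d\tau\Big):H^\flat.
$$
Hence, for $\|H\|_{\mathcal B^0}\le R$,
$$
\|G(H)\|_{\mathcal B^0}\le C_R\max_{j\le2}\sup_{|P|\le R}\|D_P^jG(P,\cdot)\|_{C^\alpha}.
$$
Apply this to $G=\partial^\gamma D_P^lF$, using $F(0,\cdot)=0$ when $l=0$. The same inequality, applied to integral Taylor remainders, shows that these pointwise derivatives are Fréchet derivatives. ∎

### The leading profile

Condition (R) concerns only $t=0$, so we modify $F$ in a region that (1) does not see. Given $t_0,s_0>0$, put $\psi(s)=\min\{1,(s_0+1-s)_+\}$. Choose $\chi(t)\in[0,1]$ with
$$\chi=0\text{ for }t\le t_0/2,\qquad \chi=1\text{ for }t\ge t_0,\qquad |\chi^{(b)}|\le C^{b+1}(2b)!.$$
The usual cutoff built from $e^{-1/t}$ has these bounds. Since $\partial_t$ has order two, $\chi$ is $M$-smooth for every weight. Define
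$$
\tilde F(P,x,t,y,s)=(1-\chi\psi)F(P,x,t,y,s)+\chi\psi\,F(P,x,0,y,s).
$$
Then $\tilde F$ satisfies (H1). Since $\psi\in\mathcal D^0$, the map $\mathcal F(z,H)=\tilde F(H(\cdot),z,\cdot)$ is $M$-smooth from $Z\times\mathcal B^0$ to $\mathcal B^0$. Also,
$$
\tilde F=F\ \text{ on }\{t=\varepsilon^2s\}\quad\text{whenever }\varepsilon^2(s_0+1)\le t_0/2.\tag{13}
$$

**Lemma 6.** *For suitable $t_0,s_0$, there is an $M$-smooth map $v:Z\to\mathbb R\oplus\mathcal D^2$ with $v_s=\mathcal F(z,D_y^2v)$ and $v|_{s=0}=g$.*

*Proof.* The solution $v^0$ of (2) solves a homogeneous linear equation with coefficient $\int_0^1D_PF(\tau D_y^2v^0)\,d\tau$. By (R) and Lemma 3(a), $v^0$ is bounded in $\mathbb R\oplus\mathcal D^2$, and $e^{2\beta s}D_y^2v^0$ is bounded in $C^\alpha$. Its residual is
$$
v^0_s-\mathcal F(z,D_y^2v^0)=(1-\chi\psi)\big[F(D_y^2v^0,x,0,\cdot)-F(D_y^2v^0,x,t,\cdot)\big].
$$
The bracket, multiplied by $e^{2\beta s}$, has $C^\alpha$ norm at most $Ct$. For $t\ge t_0$, the prefactor vanishes on $s\le s_0$. So the residual has $\mathcal D^0$ norm at most $C(t_0+e^{-\beta s_0})$.

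This constant and those of Lemma 4 are independent of $t_0,s_0$. Taking $t_0$ small and $s_0$ large, we obtain solutions $v(z)$ that are uniformly bounded in $\mathbb R\oplus\mathcal D^2$. Applying Lemma 4 at points near $z$, with $v'=v(z)$, shows that $v$ is continuous in $z$.

Now apply Lemma 2(b) to the map
$$
(z,h,\kappa)\mapsto h_s+\kappa-\mathcal F(z,D_y^2g+D_y^2h),\qquad(h,\kappa)\in\mathcal B_0^2\times\mathbb R.
$$
It vanishes at $(v-g,0)$, and its derivative there is invertible by Lemma 3(b). ∎

## 4. Construction of the profiles and proof of (3)

Put $(D_{xy})_{ij}=\partial_{x_i}\partial_{y_j}+\partial_{y_i}\partial_{x_j}$ and $\mathcal E=\varepsilon D_{xy}+\varepsilon^2D_x^2$. We construct a $\mathcal B^2$-valued formal series $U=\sum\varepsilon^kU_k(z)$ such that
$$
(\partial_s+\varepsilon^2\partial_t)U=\mathcal F\big(z,(D_y^2+\mathcal E)U\big),\qquad U|_{t=s=0}=g.\tag{14}
$$

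**Step 1: reduction to a triangular equation.** Set $H_0=D_y^2v$ and $A(z)=D_P\tilde F(H_0,z,\cdot)$. Write $L_{A(z)}^{-1}f=(Sf,\ell f)$.

The map $A$ is $M$-smooth by Lemma 2(a). The operator-valued maps $S,\ell$ are $M$-smooth by Lemma 2(b), applied to the operator equation $L_{A(z)}R=I$. Thus $\bar A=\ell A$ is $M$-smooth, and Lemma 3(b) gives $\lambda I\le\bar A\le\Lambda I$.

Since $D_{xy}v\in\mathcal D^0$, we have $\ell(A:D_{xy}v)=0$. Therefore $v_1=S(A:D_{xy}v)$ satisfies
$$
\partial_sv_1=A:H_1,\qquad H_1:=D_y^2v_1+D_{xy}v.
$$
We look for
$$U=v+\varepsilon v_1+\varphi+\varepsilon^2h,$$
where $h$ is a $\mathcal B_0^2$-valued series and $\varphi$ is a scalar series with $\varphi|_{t=0}=0$. The initial condition in (14) then holds. Moreover, $(D_y^2+\mathcal E)U=H_0+\varepsilon Y$, where
$$
Y=H_1+\varepsilon(J+D_x^2\varphi+D_y^2h+\mathcal Eh),\qquad J=D_x^2v+D_{xy}v_1+\varepsilon D_x^2v_1.
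$$
Subtract the equations for $v$ and $v_1$ from (14) and divide by $\varepsilon^2$. The result is
$$
h_s-A:D_y^2h+\varphi_t-A:D_x^2\varphi=\mathcal R(\varphi,h),\tag{15}
$$
where
$$
\mathcal R=A:J-\partial_t(v+\varepsilon v_1)+A:\mathcal Eh-\varepsilon^2\partial_th+\int_0^1(1-\tau)D^2\mathcal F(z,H_0+\tau\varepsilon Y)[Y,Y]\,d\tau.
$$
The coefficient of $\varepsilon^k$ in $\mathcal R$ involves only coefficients of $(\varphi,h)$ of order less than $k$.

Shift $M$ so that (10) applies to $D^2\mathcal F$ and to the finitely many $M$-smooth functions of $z$ just introduced.

**Step 2: the linear estimate.** With a prescribed right side $f$, equation (15) is equivalent to
$$
\varphi_t-\bar A:D_x^2\varphi=\ell f,\qquad h=S(f+A:D_x^2\varphi).\tag{16}
$$
Together with $\varphi|_{t=0}=0$, this has a unique coefficientwise solution with bounded derivatives of all orders. We claim that for small $\rho$, uniformly in $\eta\le1$,
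$$
|(\varphi,h)|:=[\![\varphi]\!]+[\![D_x^2\varphi]\!]+[\![h]\!]\le C_1[\![f]\!].\tag{17}
$$

Let $q=D_x^2\varphi$. Let $[\![\cdot]\!]_N$ be the finite partial sum over $k+|\gamma|\le N$. We estimate $[\![\varphi]\!]_N+[\![q]\!]_N$ in two parts.

*Terms with $b=0$.* The function $D_x^\mu\varphi_k$ has zero initial value. It solves the first equation in (16) with source
$$
D_x^\mu(\ell f_k)+\big(D_x^\mu(\bar A:q_k)-\bar A:D_x^\mu q_k\big).
$$
The commutators, divided by $\mu!$, are coefficients of $(\hat{\bar A}-\bar A):\hat q$. By the Schauder estimate on $Z$ and (10), these terms contribute at most $C[\![f]\!]+C\rho[\![q]\!]_N$.

*Terms with $b\ge1$.* Let $e_i$ denote the unit multi-indices. The equation gives
$$
\partial^{(\mu,b)}q_{ij}=\partial^{(\mu+e_i+e_j,\,b-1)}(\bar A:q+\ell f).
$$
The two multi-indices have the same parabolic order. The coefficient of the first in $[\![\cdot]\!]$ is exactly $\rho$ times that of the second. Likewise, $\partial^{(\mu,b)}\varphi=\partial^{(\mu,b-1)}(\bar A:q+\ell f)$, and the corresponding ratio is at most $\rho^3$. So these terms contribute at most $C\rho([\![q]\!]_N+[\![f]\!])$.

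For small $\rho$, absorb $[\![q]\!]_N$ and let $N\to\infty$. The formula for $h$ in (16) then gives (17). Fix such a $\rho$.

**Step 3: the nonlinear estimate.** Suppose $|(\varphi,h)|\le R$. By (9),
$$
[\![Y]\!]\le[\![H_1]\!]+C\eta(1+R),\qquad[\![A:\mathcal Eh-\varepsilon^2\partial_th]\!]\le C\eta R.
$$
Together with (10), this gives $[\![\mathcal R]\!]\le C_2$ once $\eta\le\eta(R)$, where $C_2$ is independent of $R$. Take $R=C_1C_2$, and then fix $\eta$.

The map that sends $(\varphi,h)$ to the solution of (16) with $f=\mathcal R(\varphi,h)$ now preserves the ball of radius $R$. Iterate it from zero. By triangularity, each coefficient is eventually constant. The limit solves (15), and it lies in the ball by Fatou's lemma.

Hence $[\![U]\!]\le C$, which implies
$$
\sup_z\|\partial^\gamma U_k(z)\|_{\mathcal B^2}\le C\eta^{-k}\rho^{-|\mu|-3b}M_{k+|\gamma|}.
$$
Put $W_k=U_k^\#$ and $V_k=U_k^\flat$. Undoing the shift gives (3). ∎

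## 5. The error estimates

Now $\varepsilon>0$ is a number, small enough for (13). We work on $Q_\varepsilon$ and evaluate $F$ and all profiles at $(\varepsilon y,\varepsilon^2s,y,s)$. In these variables, (1) reads $u_s=F(D^2u)$. In this section $\|\cdot\|$ is the $C^\alpha(Q_\varepsilon)$ norm.

With $U_k=0$ for $k<0$, put
$$
u_N=\sum_{k\le N}\varepsilon^kU_k,\qquad H_k=D_y^2U_k+D_{xy}U_{k-1}+D_x^2U_{k-2},\qquad G_k=\partial_sU_k+\partial_tU_{k-2}.
$$
Each $u_N$ has exactly the required initial value.

By (3) and (H2), after a shift there is $B\ge1$ such that, with $d_k=(B\varepsilon)^kM_k$, the following hold.

- For $k\ge1$: $\ \varepsilon^k\big(\|U_k\|_{C^{2,\alpha}(Q_\varepsilon)}+\|H_k\|+\sup e^{\beta s}|V_k|\big)\le d_k$.
- For $l\ge1$ and $\|H-H_0\|\le1$: the $l$-linear map $D_P^lF(H)$ on $C^\alpha(Q_\varepsilon)$ has norm at most $B^lM_l$.
- For $N\ge0$: $\ \|D^2u_N-\sum_{k\le N}\varepsilon^kH_k\|+\|\partial_su_N-\sum_{k\le N}\varepsilon^kG_k\|\le d_{N+1}$.

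The last bound holds because both differences consist of derivatives of $U_{N-1}$ and $U_N$, multiplied by $\varepsilon^{N+1}$ or $\varepsilon^{N+2}$.

Put $E_k=(4B^2\varepsilon)^kM_k$. Then $d_k\le4^{-k}E_k$.

**Lemma 7.** *If $N\ge1$ and $E_{N+1}\le E_N$, then $\|\partial_su_N-F(D^2u_N)\|\le E_{N+1}$.*

*Proof.* The ratios $M_k/M_{k-1}$ increase, so $d_k\le d_{k-1}/4$ for $1\le k\le N+1$. Hence $X=\sum_{k=1}^N\varepsilon^kH_k$ satisfies $\|X\|\le2B\varepsilon\le\frac12$. It follows that $\|D^2u_N-H_0\|\le1$.

Expand $F(H_0+X)$ to order $N$ in $X$. The remainder has norm at most
$$B^{N+1}m_{N+1}(2B\varepsilon)^{N+1}\le(2B)^{N+1}d_{N+1}.$$
The Taylor polynomial consists of $F(H_0)$ and the terms
$$
\frac{\varepsilon^j}{l!}D_P^lF(H_0)[H_{k_1},\dots,H_{k_l}],\qquad1\le l,k_i\le N,\quad j=\sum k_i.
$$
By (13) and (14), $F(H_0)$ and the terms with $j\le N$ sum to $\sum_{j\le N}\varepsilon^jG_j$.

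If $j\ge N+1$, lower the $k_i$ to integers $k_i'\ge1$ with sum $N+1$. By (6), the term has norm at most
$$
B^lm_l\prod d_{k_i}\le B^N4^{N+1-j}\,m_l\prod d_{k'_i}\le B^N4^{N+1-j}d_{N+1}.
$$
There are at most $2^{j-1}$ tuples with sum $j$. So all these terms together contribute at most $(2B)^{N+1}d_{N+1}$.

The total residual is at most $(1+B+2(2B)^{N+1})d_{N+1}\le E_{N+1}$. ∎

**Completion of the proof of Theorem A.** Let $N_*$ be the largest $N$ with $E_{N+1}\le E_N$. It is finite because $M_{N+1}/M_N\ge N+1$, and $N_*\ge1$ for small $\varepsilon$. The sequence $E_k$ is nonincreasing up to $k=N_*+1$ and increasing afterwards. In particular,
$$
E_*:=E_{N_*+1}=\min_kE_k\le E_5=C\varepsilon^5.
$$

The coefficient $a=D_PF(D^2u_{N_*})$ is uniformly elliptic and uniformly bounded in $C^\alpha(Q_\varepsilon)$. Consider $w_s-a:D^2w=f$ with zero initial value. The maximum principle gives $\sup|w|\le T\varepsilon^{-2}\sup|f|$. Local Schauder estimates then give
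$$\|w\|_{C^{2,\alpha}(Q_\varepsilon)}\le C\varepsilon^{-2}\|f\|.$$

Use this inverse to write the equation for $w=u-u_{N_*}$ as a fixed point problem. Work on the ball of radius $2C\varepsilon^{-2}E_*$. By (12), the Lipschitz constant there is $O(\varepsilon^{-4}E_*)=O(\varepsilon)$. By Lemma 7, the image of zero has norm at most half the radius. So for $\varepsilon\le\varepsilon_0$ there is a classical solution $u$ with
$$
\|u-u_{N_*}\|_{C^{2,\alpha}(Q_\varepsilon)}\le C\varepsilon^{-2}E_*.
$$
Every bounded viscosity solution equals $u$. Indeed, it can be compared with the strict classical barriers $u\pm\delta(\sqrt{1+|y|^2}+Cs)$, and we may let $\delta\to0$.

Now let $N\ge0$ be arbitrary. Every index $k$ occurring in $u_N-u_{N_*}$ lies between $N+1$ and $N_*+1$. For such $k$ we have $d_k\le4^{-k}E_{N+1}$. Since $E_*\le E_{N+3}$,
$$
\|u-u_N\|_{C^{2,\alpha}(Q_\varepsilon)}\le C\varepsilon^{-2}E_{N+3}+E_{N+1}\le(C\varepsilon)^{N+1}M_{N+3}.
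$$
This is (4). Finally,
$$
\sum_{k\le N}\varepsilon^k|V_k|\le e^{-\beta s}\Big(C+\sum_{k=1}^N4^{-k}E_k\Big)\le Ce^{-\beta s}+E_{N+1},
$$
which gives (5). ∎

**Proof of Corollary C.** For $N\ge1$, the right side of (4) is at most $C'(C'\varepsilon N^\sigma)^N$. With $N=\lfloor(eC'\varepsilon)^{-1/\sigma}\rfloor$, this is at most $C'e^{-N}$. Passing to the unscaled norm costs a factor $\varepsilon^{-2-\alpha}$, which the exponential absorbs. The last assertion uses Theorem B(1), proved in Section 7. ∎

## 6. Sharpness: proof of Theorem D

Both examples have the form $F=a(x)P$ and $g=\phi(x)\cos2\pi y$. Thus $\tilde F=F$, $A=a(x)$, and
$$v=\phi(x)e^{-4\pi^2a(x)s}\cos2\pi y.$$

Suppose $f\in\mathcal D^0$ has zero $y$-mean for every $s$. Then $\ell f=0$, and $Sf\in\mathbb R\oplus\mathcal D^2$ also has zero $y$-mean. Hence $Sf\in\mathcal D^2$. Induction in (15) now gives $\varphi=0$ and $U_k\in\mathcal D^2$. So **every $W_k$ vanishes**, and the left side of (5) is $|u^\varepsilon|$.

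If $a$ and $\phi$ are $2\pi$-periodic and $\varepsilon=2\pi/j$, then $u^\varepsilon$ is $2\pi$-periodic with datum $\phi(x)\cos jx$. The integral $\int_0^{2\pi}u^\varepsilon/a\,dx$ is conserved.

(1) For $a=\frac54-\cos x$, the Poisson kernel formula gives
$$\frac3{4a}=\sum_{k\in\mathbb Z}2^{-|k|}e^{ikx}.$$
So the mean of $u^\varepsilon(\cdot,t)$ with respect to the probability measure $\frac3{4a}\frac{dx}{2\pi}$ equals $2^{-j}$. This proves the first claim.

For the second claim, take $j=N$ and $t=T$. By (3) with $M_k=k!$, the layer terms sum to $O(e^{-cN^2})$. For large $N$, the error in (4) is therefore at least
$$2^{-N-1}=(N/4\pi)^{N+1}\varepsilon^{N+1}.$$

(2) Take $a=1$ and $\phi(x)=\sum_{j\ge1}j^{-2}\omega_M(1/j)\cos jx$. Since $j^k\omega_M(1/j)\le M_k$, we have $|\phi^{(k)}|\le2M_k$. The conserved mean is $\frac12j^{-2}\omega_M(1/j)$. ∎

## 7. Condition (R): proof of Theorem B

### Sufficiency

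If $\operatorname{osc}_yg$ is small, interpolation makes $g(x,\cdot)-g(x,0)$ small in $C^{2,\alpha/2}$. Apply Lemma 4 with this exponent and with the constant $v'=g(x,0)$.

In the other cases, the equations with frozen coefficients have interior $C^{2,\alpha_0}$ estimates, with $\alpha_0=\alpha_0(n,\lambda,\Lambda)$. For concave or convex $F$, this is the Evans–Krylov theorem. For $n\le2$, see Andrews [An] and, for viscosity solutions, [Si, Proposition 1.5].

Wang's perturbation theorem [W, Part II] then gives the following. If $\alpha<\alpha_0$ and $\|F(P,\cdot)\|_{C^\alpha}\le K|P|$, every viscosity solution of $v_s=F(D^2v,y,s)+f$ satisfies
$$
\|v\|_{C^{2,\alpha}(B_{1/2}\times(-1/4,0])}\le C\big(\sup|v|+\|f\|_{C^\alpha}\big).\tag{18}
$$
The norms on the right are taken over $B_1\times(-1,0]$.

Fix $x$ and mollify $F$ in $(y,s)$, which preserves these hypotheses. Perron's method gives a viscosity solution of the mollified problem (2), with $|v|\le\sup|g|$. To estimate it up to $s=0$, solve
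$$
G_s=\Delta G-\Delta g-F(D_y^2g,y,0),\qquad G(\cdot,0)=g,
$$
and set $v(y,s)=G(y,-s)$ for $-1\le s\le0$.

On this interval, $f=v_s-F(D^2v,y,s)$ is bounded in $C^\alpha$ and vanishes at $s=0$. Extend $f$ by zero to $s>0$. The extended $v$ is a viscosity solution with source $f$ on $\mathbb T^n\times(-1,\infty)$. So (18) bounds it in $C^{2,\alpha}(\Omega)$, uniformly in $x$ and in the mollification. Passing to the limit proves (R).

### Necessity

Let $U_0$ be continuous with $\sup|u^\varepsilon-U_0^\varepsilon|\to0$. Choose $x_\varepsilon\in\varepsilon\mathbb Z^n$ with $x_\varepsilon\to x$. Then
$$u^\varepsilon(x_\varepsilon+\varepsilon y,\varepsilon^2s)\to U_0(x,0,y,s)$$
locally uniformly. By stability,
$$
U_0(x,0,\cdot,\cdot)\text{ is a viscosity solution of (2).}\tag{19}
$$
This proves part 2.

### A counterexample

Nadirashvili and Vlăduţ [NV] proved that
$$w_0(y)=\operatorname{Re}(y_1y_2y_3)/|y|,\qquad y=(y_1,y_2,y_3)\in\mathbb H^3=\mathbb R^{12},$$
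is a viscosity solution of $F_0(D^2w_0)=0$ for a smooth uniformly elliptic $F_0$. We make a parabolic solution reach this singularity in finite time, and then move the singularity with $x$.

Outside a large ball, glue $F_0$ to a sufficiently fine mollification of itself. This preserves uniform ellipticity and makes all derivatives of positive order bounded. Subtract the constant $F_0(0)$. Choose $w$ on $\mathbb T^{12}$ that equals $w_0$ near $0$ and is smooth elsewhere. Then $F_0(D^2w)=f_0$ in the viscosity sense, with $f_0$ smooth.

*Step 1: reaching the singularity.* Let $p$ be the viscosity solution of
$$p_\tau=F_0(D^2p)-f_0,\qquad p(\cdot,0)=0.$$
By comparison, $p-w$ is bounded and $p$ is Lipschitz in $\tau$.

Differences of solutions satisfy the homogeneous Pucci inequalities. The Krylov–Safonov estimates and the decay of oscillation therefore apply to $p-w$ and to the time difference quotients of $p$. It follows that $p\to w+c_0$ uniformly, for some constant $c_0$. It also follows that $p_\tau$ is Hölder continuous for $\tau>0$ and converges exponentially, in a Hölder norm, to a constant. That constant is zero because $p$ is bounded.

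Choose a smooth increasing diffeomorphism $\tau:[0,\frac12)\to[0,\infty)$ that equals $s$ near $0$ and $(1-2s)^{-1}$ near $\frac12$. Then $q(y,s)=p(y,\tau(s))$ solves
$$
q_s=F_0(D^2q)+f,\qquad f=(\tau'(s)-1)\,p_\tau(y,\tau(s))-f_0(y).
$$
The derivatives $\tau'$ and $\tau''$ grow only polynomially in $\tau$. Hence $f$ is Hölder continuous up to $s=\frac12$. At that time, $f=-f_0$ and $q=w+c_0$.

*Step 2: moving the singularity.* Choose a unit vector $e$ with $w_0(e)\ne0$. Choose a smooth $\theta(s)$, small in $C^1$, that vanishes near $\frac12$ and has $\theta(\frac34)\ne0$. For $s\in[\frac12,\frac34]$, set
$$
q=w(\xi)+c_0,\qquad\xi=y-\theta(s)(\sin x_1)\,e.
$$
Let $X$ be a smooth periodic vector field with $X(\xi)=\xi$ near $0$. By Euler's identity, $e\cdot Dw-e\cdot D^2w\,X$ vanishes near $0$, so it is smooth. Consequently,
$$
q_s=F_0(D_y^2q)+\Gamma:D_y^2q+f,\qquad\Gamma=-\theta'\sin x_1\,\operatorname{sym}(e\otimes X(\xi)),\tag{20}
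$$
where $f$ is smooth in $(x,y,s)$ and equals $-f_0$ near $s=\frac12$. This identity holds almost everywhere. Since $q_s$ and $D_y^2q$ are bounded, it also holds in the viscosity sense.

Put $\Gamma=0$ for $s\le\frac12$, so that (20) holds on $[0,\frac34]$. Extend $\Gamma$ and $f$ periodically in $s$, interpolating linearly on $[\frac34,1]$.

*Step 3: arranging $F(0,\cdot)=0$.* Add variables $\tilde y\in\mathbb T^{n-12}$. Let $\Theta(\tilde y,s)$ solve the heat equation with datum
$$\cos2\pi\tilde y_1+\cos2\pi\tilde y_2+\cos2\pi(\tilde y_1+\tilde y_2).$$
These three cosines never vanish together, and their Hessians are multiples of linearly independent matrices. Hence $|D^2\Theta|\ge c_1>0$ for $s\le\frac34$.

Choose a smooth function $\Xi$ with $\Xi(0)=0$ and $\Xi(P'')=1$ for $|P''|\ge c_1$. Let $P'$ and $P''$ be the $y$ and $\tilde y$ diagonal blocks of $P$. Define
$$
F=F_0(P')+\Gamma:P'+\operatorname{tr}P''+f\,\Xi(P''/L),\qquad g=L\Theta(\cdot,0).
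$$
For large $L$, these data satisfy (H1), and they satisfy (H2) for some weight. The function $q+L\Theta$ is a viscosity solution of (2) for $s\le\frac34$.

Comparison holds for (1) and (2). To see this, fix a small $\delta>0$ and take $\theta$ so small that $|\Gamma|<\delta/2$. Then $F$ is the sum of two operators:

- $(\delta I+\Gamma):P'$, whose coefficient has a Lipschitz square root;
- a degenerate elliptic operator that is uniformly continuous in the space and time variables, uniformly in $P$.

Both satisfy the structure condition [CIL, (3.14)].

Thus $q+L\Theta$ is the unique solution of (2) up to $s=\frac34$. At that time it is not $C^2$ in $y$, so (R) fails. At $y=0$ and $s=\frac34$, its dependence on $x$ is
$$-\varsigma|\varsigma|\,w_0(e),\qquad\varsigma=\theta(\tfrac34)\sin x_1,$$
which is not $C^2$. By (19), the same holds for any continuous leading profile $U_0$. ∎
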